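# Logical limit laws for addable classes: unlabelled graphs and modular counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Kopczyński, and Heinig, Müller, Noy and Taraz, proved zero-one and convergence laws for monadic second-order logic on random *labelled* graphs from addable classes. We prove these laws for random *unlabelled* graphs from every addable proper minor-closed class, including planar graphs, and for more general classes with strongly sublinear separators. In both models we also treat monadic second-order logic with modular counting. On connected graphs, the probability of each sentence approaches a periodic rational sequence exponentially fast, and this sequence is the same in both models. Along the way we prove smoothness in the unlabelled model and determine the limit law of the small components, answering a question of McDiarmid.

## 1. Introduction

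### Definitions

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We use the following properties of an isomorphism-closed class $\mathcal A$.

- $\mathcal A$ is *addable* if a graph belongs to it exactly when all its components do, and it is closed under adding an edge between two components. We always assume that an addable class has members of every sufficiently large order.
- $\mathcal A$ is *bridge-deletable* if it is closed under deleting bridges.
- $\mathcal A$ is *separable* if, for some $\beta\in(0,1)$, every subgraph $G$ of a member has a separator of size $O(|G|^\beta)$. A *separator* is a vertex set whose removal leaves components of order at most $2|G|/3$.

Every proper minor-closed class is bridge-deletable, and is separable with $\beta=1/2$ [AST].

Give an isomorphism type $G$ the weight $w(G)=1/|\mathrm{Aut}\,G|$ in the *labelled model*, and $w(G)=1$ in the *unlabelled model*. Let $a_n$ be the total weight of the $n$-vertex members of $\mathcal A$, and $c_n$ that of the connected ones. Let $G_n$ and $C_n$ be drawn from these two sets with probability proportional to weight. This is uniform sampling in either model.

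The class is *small* if $a_n\le e^{O(n)}$ in the labelled model. It is *smooth* in a given model if $a_n/a_{n-1}$ has a finite limit. The *fragment* $\mathrm{Frag}(G)$ is $G$ with a largest component removed.

FO is first-order logic, and MSO adds quantification over vertex sets. MSO₂ also allows edge sets. CMSO₂ further allows the predicates $|X|\equiv i\pmod m$.

### Previous results

In the labelled model, Dawar and Kopczyński [DK] proved that $C_n$ obeys the MSO zero-one law for small addable classes, and that $G_n$ obeys the MSO convergence law for smooth addable classes. Heinig, Müller, Noy and Taraz [HMNT] independently proved both laws for addable minor-closed classes. These results extend McColm's theorem on trees [McC]; see Woods [W] for rooted trees. Both laws fail on surfaces other than the sphere [AKN]. Labelled smoothness and fragments are well understood [MSW, BCR, M09, M22].

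Much less is known for unlabelled graphs. McDiarmid [M09] asked whether his limit law for the fragment has an unlabelled analogue. Stufler [S20] proved one assuming that $(c_n)$ is a subexponential sequence. That assumption follows from asymptotic enumeration for subcritical classes [DFKKR], but planar graphs are not subcritical. Unlabelled *cubic* planar graphs were enumerated only recently [S26]. McDiarmid [M20, Conjecture 3] conjectured that $\mathbb E|\mathrm{Frag}(G_n)|$ is bounded for every unlabelled addable class.

### New results

**Theorem 1.** Let $\mathcal A$ be addable. Work in the labelled model with $\mathcal A$ small, or in the unlabelled model with $\mathcal A$ separable.

**(a)** For each MSO₂ sentence $\varphi$ there is $p\in\{0,1\}$ with $|\mathbb P(C_n\models\varphi)-p|\le e^{-\Omega(n)}$.

**(b)** $\liminf\mathbb P(G_n\text{ is connected})>0$ and $\mathbb E|\mathrm{Frag}(G_n)|=O(1)$.

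**(c)** Smoothness, the FO convergence law for $G_n$, and the MSO₂ convergence law for $G_n$ are equivalent. When they hold, $\mathrm{Frag}(G_n)$ converges in total variation to the law
$$\nu(F)=w(F)\rho^{|F|}/A(\rho)\qquad(F\in\mathcal A),$$
where $\rho$ is the radius of convergence of $A(x)=\sum_{n\ge0}a_nx^n$.

**(d)** Suppose $\mathcal A$ is also bridge-deletable. Then it is smooth. For each CMSO₂ sentence $\varphi$ there are $q\ge1$ and rational numbers $p_0,\dots,p_{q-1}$ with
$$|\mathbb P(C_n\models\varphi)-p_{n\bmod q}|\le e^{-\Omega(n)}.$$
Moreover, $\mathbb P(G_n\models\varphi)$ converges along each residue class modulo $q$.

When both models apply, the numbers $p$ in (a) and $p_i$ in (d) are the same in both.

In particular, **all these limit laws hold, labelled and unlabelled, for every addable proper minor-closed class.** Examples are planar graphs, graphs of treewidth at most $k$ for $k\ge1$, and $K_k$-minor-free graphs for $k\ge3$.

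Theorem 1 contains both limit laws of [DK]. Its two main new parts are the unlabelled theorem and the CMSO₂ law in both models. To our knowledge, both are new even for planar graphs. The theorem also answers McDiarmid's question, and proves his conjecture for separable classes. Section 8 shows that neither separability nor bridge-deletability can simply be omitted.

Labelled proofs rely on there being $n$ different places to attach a small graph. An unlabelled graph has only as many places as it has vertex orbits. Our main step, Proposition 6, shows that a random unlabelled graph has linearly many orbits. It uses no exact enumeration.

We write *w.v.h.p.* for "with probability at least $1-e^{-\Omega(n)}$".

## 2. Automorphisms in separable classes

Let $\mathcal M$ be a subgraph-closed separable class, and put $\theta=(1-\beta)/9$. We use the standard fact that its $n$-vertex members have $O(n)$ edges [LRT].

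To *chop* $G\in\mathcal M$ at scale $k$, start with $X=\emptyset$. Repeatedly choose a component $Q$ of $G-X$ with $|Q|>k$, and add a separator of $Q$ to $X$. The chosen components containing a given vertex shrink geometrically. Hence, whenever we stop, for fixed $\xi>0$,
$$\sum_{Q\text{ chosen}}|Q|^{1-\xi}=\sum_v\sum_{Q\ni v}|Q|^{-\xi}=O(|G|k^{-\xi}).\tag{1}$$

The first lemma is an equivariant version of separator coding [BBK].

**Lemma 2.** The class $\mathcal M$ has $e^{O(n)}$ unlabelled members of order $n$. For each $\lambda>1$ there are $\delta\in(0,1)$ and $L\in\mathbb N$ such that only $O(\lambda^n)$ of them have an automorphism with at most $2\delta n$ vertices in cycles of length at most $L$.

*Proof.* Let $G\in\mathcal M$ have $m\ge1$ edges and no isolated vertices. For $\sigma\in\mathrm{Aut}\,G$, let $\ell(e)$ be the length of the $\sigma$-orbit of the edge $e$. We recursively give a self-delimiting description of $(G,\sigma)$, up to isomorphism, with
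$$O\Big(\sum_e\ell(e)^{-\theta}\Big)\tag{2}$$
bits. If $m$ is at most a suitable constant, use $O(1)$ bits. Otherwise there are two cases.

*Case 1: some edge orbit has length $\ell\ge m^\theta$.* Delete it, together with any vertices that become isolated, and describe the remainder if it is nonempty. The deleted vertices form at most two cycles of $\sigma$. Their lengths and the ends of one deleted edge suffice to restore $(G,\sigma)$. This costs $O(\log m)=O(\ell^{1-\theta})$ bits, which we charge equally to the deleted edges.

*Case 2: all edge orbits have length less than $m^\theta$.* Then all vertex cycles have length less than $2m^\theta$. Chop at scale $m^{1/3}$ for as long as possible, and add to $X$ all vertices of degree greater than $m^{1/3}$. By (1), $|X|=O(m^{1-3\theta})$. The smallest $\sigma$-invariant set $S\supseteq X$ therefore has size $O(m^{1-2\theta})$.

Group together the edges meeting each component of $G-S$, and put each edge inside $S$ in a group of its own. The groups are permuted by $\sigma$, and each has at most $m^{2/3}$ edges. An orbit of groups thus contains at most $m^{2/3+\theta}\le m/3$ edges.

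Consequently the edges split into two invariant sets, each of size at most $2m/3$, whose graphs share only vertices of $S$. Describe both recursively and list the vertex identifications. The list costs $O(m^{1-2\theta}\log m)=O(m^{1-\theta})$ bits, so charge $O(m^{-\theta})$ to each edge.

The values of $m$ at which an edge $e$ is charged in Case 2 decrease geometrically and are at least $\ell(e)$. This proves (2).

Given $n$, isolated vertices need no description. Taking $\sigma=\mathrm{id}$ proves the first assertion. For the second, an edge with $\ell(e)\le L/2$ has both ends in cycles of length at most $L$, so there are $O(\delta n)$ such edges. Hence (2) is $O((\delta+L^{-\theta})n)$. Take $\delta$ small and $L$ large. ∎

For a finite permutation group $\Gamma$ and a point $v$, define
$$m_v(s)=|\{gv:\ g\in\Gamma\text{ moves at most }s\text{ points}\}|.$$
By conjugation, this depends only on the orbit of $v$.

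**Lemma 3.** For uniform $\sigma\in\Gamma$ and any positive $s_1,\dots,s_L$,
$$\mathbb P(v\text{ lies in a cycle of length}\le L)\le\sum_{i=1}^L\frac{\prod_{j<i}(1+s_j)}{m_v(s_i)}.$$

*Proof.* Put $p_\ell=\max_u\mathbb P(\sigma^\ell v=u)$ and $P_\ell=p_1+\dots+p_\ell$, with $P_0=0$. Fix $\ell$, $s$ and a maximizing $u$. With $m=m_v(s)$, choose $g_1,\dots,g_m$, each moving at most $s$ points, such that the points $g_iu$ are distinct.

Let $E_i$ consist of those $\sigma$ for which $\sigma^\ell v=u$ and $g_i$ fixes $\sigma v,\dots,\sigma^{\ell-1}v$. Then $\mathbb P(E_i)\ge p_\ell-sP_{\ell-1}$. For $\sigma\in E_i$ we have $(g_i\sigma)^\ell v=g_iu$, so the sets $g_iE_i$ are disjoint. Thus $m(p_\ell-sP_{\ell-1})\le1$, that is,
$$P_\ell\le 1/m_v(s)+(1+s)P_{\ell-1}.$$
Apply this with $s=s_{L+1-\ell}$ for each $\ell$. The probability in the statement is at most $P_L$. ∎

**Proposition 4.** Let $\lambda>1$, and let $\eta:(0,1]\to(0,\infty)$ be any function. There is a finite set $I\subset(0,1]$ such that all but $O(\lambda^n)$ unlabelled $n$-vertex graphs $G\in\mathcal M$ have the following property. For some $\alpha\in I$, the group $\mathrm{Aut}\,G$ has a subgroup of index at most $e^{\eta(\alpha)n}$ with at least $\alpha n$ vertex orbits.

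*Proof.* Take $\delta,L$ from Lemma 2, let $G$ lie outside its exceptional set, and put $\Gamma=\mathrm{Aut}\,G$. Call $v$ *short* if it lies in a cycle of length at most $L$ of a uniform $\sigma\in\Gamma$ with probability at least $\delta$. These probabilities sum to more than $2\delta n$, so at least $\delta n$ vertices are short.

Write $\Gamma_X$ for the pointwise stabilizer of $X$. Let $Q$ be a component of $G-X$ and let $g\in\Gamma_X$. The map that equals $g$ on $Q$, equals $g^{-1}$ on $gQ\setminus Q$, and fixes everything else is an automorphism. Therefore
$$|\Gamma_Xv|\le m_v(2|Q|)\qquad(v\in Q).\tag{3}$$

Let $k\ge L3^L/\delta$. Chop at scale $k$ for as long as possible, choosing only components that contain a short vertex.

A chosen component $Q$ of order $q$ has at most $q^L$ images under the current $\Gamma_X$. Otherwise (3) and Lemma 3, with all $s_i=2q$, would give $\delta\le L(1+2q)^{L-1}/q^L<\delta$.

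Adding a separator $S$ of $Q$ therefore multiplies $[\Gamma:\Gamma_X]$ by at most $q^{L+|S|}=\exp O(q^{1-\theta})$. By (1), the final stabilizer $N_k$ satisfies
$$\log[\Gamma:N_k]\le Dnk^{-\theta},$$
where $D$ depends only on $\mathcal M$ and $L$. Every short vertex $v$ ends in $X$ or in a component of order at most $k$. So (3) gives $|N_kv|\le m_v(2k)$.

Set $M_1=L/\delta$. For $i=1,\dots,L$ in turn, put $\alpha_i=\delta/(LM_i)$, choose $k_i\ge L3^L/\delta$ with $Dk_i^{-\theta}\le\eta(\alpha_i)$, and put $M_{i+1}=(1+2k_i)M_i$.

By Lemma 3 with $s_i=2k_i$, each short vertex satisfies $m_v(2k_i)\le M_i$ for some $i$. One index $i$ works for at least $\delta n/L$ vertices. The number of orbits of $N_{k_i}$ is then $\sum_v1/|N_{k_i}v|\ge\alpha_in$. Take $I=\{\alpha_1,\dots,\alpha_L\}$. ∎

## 3. Growth and pendant sets

In Sections 3–7, $\mathcal A$ satisfies the hypotheses of Theorem 1. A *rooted graph* is a connected graph with a distinguished vertex. Let $r_n=nc_n$ in the labelled model. In the unlabelled model, let $r_n$ be the number of isomorphism types of rooted members of order $n$.

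**Lemma 5.** The limit $\gamma=\lim c_n^{1/n}$ exists in $(0,\infty)$, and $\sum_n r_n\gamma^{-n}\le1$. In particular $c_n\le r_n\le\gamma^n$, and $\gamma>1$ in the unlabelled model.

*Proof.* Join the roots of a sequence of rooted members by a path, and mark its first and last vertices. The path consists of bridges, so the marked graph determines the sequence. In either model,
$$\sum_{k\ge1}\ \sum_{n_1+\dots+n_k=n}r_{n_1}\cdots r_{n_k}\le n^2c_n.$$
Writing $n=km+s$, with $s$ bounded and $r_s>0$, gives $\liminf c_n^{1/n}\ge c_m^{1/m}$ for every $m$. So the limit exists and is positive. It is finite by smallness or Lemma 2.

For $0<x<1/\gamma$, the displayed inequality shows that $\sum_k(\sum_nr_nx^n)^k$ converges. Hence $\sum_nr_nx^n<1$. Let $x$ increase to $1/\gamma$. ∎

Put $\rho=1/\gamma$. Section 6 shows that this agrees with the $\rho$ of Theorem 1. A family of connected graphs of total weight at most $\gamma^ne^{-\Omega(n)}$ is avoided by $C_n$ w.v.h.p.

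A vertex set $W$ in a connected graph is *pendant* if exactly one edge leaves it. The end of this edge in $W$ is its *root*, and the other end is its *anchor*. A *pendant copy* of a rooted graph $H$ is a pendant set inducing a rooted copy of $H$.

Two sides of bridges are nested, are disjoint, or cover the graph. This gives the following fact.

> **(P)** In a connected graph of order greater than $2h$, distinct pendant sets of size $h$ are disjoint and nonadjacent. Hence attaching new pendant sets of size $h$ creates no other pendant set of that size, and destroys only those containing a new anchor.

## 4. Linearly many orbits

**Proposition 6.** In the unlabelled model, $\mathrm{Aut}\,C_n$ has $\Omega(n)$ vertex orbits w.v.h.p.

*Proof.* Let $\mathcal M$ be the subgraph closure of $\mathcal A$. Choose $\lambda>1$ with $\lambda^2<\gamma$. Fix a rooted $H\in\mathcal A$ whose order $h$ is so large that $\binom nj\le\lambda^n$ whenever $j\le n/h$.

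Let $G\in\mathcal A$ be connected, of order $n>2h$. Its *trunk* $T$ is obtained by deleting all pendant copies of $H$ simultaneously. For $v\in T$, let $\chi(v)$ count the copies anchored at $v$. Fix one representative of each isomorphism type of trunk. Then $(T,\chi)$ determines $G$, and $G$ determines $\chi$ up to $\mathrm{Aut}\,T$. Given $T$ and $n$, there are at most $\lambda^n$ possible functions $\chi$.

By Lemma 2, choose $\mu>0$ so that $\mathcal M$ has $O(\lambda^n)$ members of order less than $\mu n$. For $\alpha\in(0,1]$ put
$$M=\frac2\alpha,\qquad \kappa=\frac{\alpha^2\mu}{24},\qquad \eta=\eta(\alpha)=\frac{\kappa}{4eM\gamma^h}.$$
Apply Proposition 4 with this function $\eta$. After discarding $O(n\lambda^{2n})$ graphs $G$, we may assume that $m=|T|\ge\mu n$ and that $T$ is not exceptional.

For each such $T$, fix $\alpha\in I$ and a subgroup $N\le\mathrm{Aut}\,T$ of index at most $e^{\eta n}$ with at least $\alpha m$ orbits. At least $\alpha m/2$ of these orbits have size at most $M$; call them *small*. Call $g\in\mathrm{Aut}\,T$ *mobile* if $gO\ne O$ for at least $\alpha m/4$ small orbits $O$. The sets $gO$ depend only on the coset $gN$. Let $\Delta\le\mathrm{Aut}\,T$ be the stabilizer of $\chi$.

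*Case 1: $\Delta$ has no mobile element.* Each element of $\Delta$ then preserves at least $\alpha m/4$ small orbits. For uniform $g\in\Delta$,
$$\frac{\alpha m}4\le\sum_{v:\,|Nv|\le M}\mathbb P(gv\in Nv)\le M\sum_v\frac1{|\Delta v|}.$$
So $\Delta$ has at least $\alpha^2\mu n/8$ orbits. Every automorphism of $G$ restricts to an element of $\Delta$, so $G$ has at least as many orbits.

*Case 2: $\Delta$ contains a mobile element $g$.* Let $\mathcal F$ be the family of these graphs for a fixed $\alpha\in I$. It suffices to prove $|\mathcal F|\le\gamma^ne^{-\Omega(n)}$. Fix $\chi$ and $g$ for each $G\in\mathcal F$.

For small $O$, the set $O\cup gO$ meets at most $2M$ other sets of this form. Greedily choose small orbits $O_1,\dots,O_t$ such that $gO_i\ne O_i$, the sets $O_i\cup gO_i$ are disjoint, and
$$t\ge\frac{\alpha m}{4(2M+1)}\ge\kappa n.$$
Choose $v_i\in O_i\setminus gO_i$. Make all these choices depend only on $T$ and $gN$.

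Put $j=\lfloor4\eta n\rfloor$. For each $j$-set $J\subseteq[t]$, attach a new copy of $H$ at every $v_i$ with $i\in J$. The number of choices of $J$ is at least $(t/j)^j\ge(eM\gamma^h)^j$.

By (P), the resulting graph $G'\in\mathcal A$ still has trunk $T$. Let $\chi'$ be its function, and write $\chi'(O)=\sum_{v\in O}\chi'(v)$. Since $g$ preserves $\chi$,
$$\chi'(O_i)-\chi'(gO_i)=\mathbf 1_{i\in J}.\tag{4}$$

We now recover $(G,J)$ from the isomorphism type of $G'$, which determines $T$ and $N$, and the following extra information.

1. Specify $gN$, in at most $e^{\eta n}$ ways. This determines $N'=N\cap gNg^{-1}$. This subgroup has index at most $e^{2\eta n}$ in $\mathrm{Aut}\,T$, and preserves every $O_i$ and every $gO_i$.
2. Specify the $N'$-orbit of $\chi'$, in at most $e^{2\eta n}$ ways. Take a fixed representative $u\chi'$ of it, where $u\in N'$ is unknown. By (4), this determines $J$.
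3. Specify $uv_i\in O_i$ for $i\in J$, in at most $M^j$ ways. Subtracting one at these vertices gives $u\chi$, which determines $G$.

Consequently
$$|\mathcal F|(eM\gamma^h)^j\le c_{n+jh}\,e^{3\eta n}M^j\le\gamma^{n+jh}e^{3\eta n}M^j.$$
Hence $|\mathcal F|\le\gamma^ne^{1-\eta n}$, as required. ∎

## 5. Patterns

We now treat both models together, using a standard device of Pólya theory. A *symmetry* of order $n$ is a pair $(G,\sigma)$, where $G\in\mathcal A$ is connected with vertex set $[n]$. In the unlabelled model $\sigma$ is any automorphism of $G$. In the labelled model $\sigma$ is the identity.

There are $n!c_n$ symmetries, and the graph of a uniform symmetry is distributed as $C_n$. Let $f$ be the number of fixed points of $\sigma$.

By Proposition 6 and Burnside's lemma, there is $\alpha_0>0$ such that $\mathbb E(f\mid C_n)\ge2\alpha_0n$ w.v.h.p. This is trivial in the labelled model. Since $f\le n$,
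$$\mathbb P(f\ge\alpha_0n\mid C_n)\ge\alpha_0\quad\text{w.v.h.p.},\qquad r_n=c_n\,\mathbb Ef=\Theta(nc_n).\tag{5}$$

A *rooted symmetry* has a distinguished fixed point; there are $h!r_h$ of order $h$. A *pattern* is a nonempty set $\Pi$ of rooted symmetries of one order $h$. Put $\omega=|\Pi|/h!$, so that $\omega\rho^h\le1$.

An *occurrence* of $\Pi$ in $(G,\sigma)$ is a $\sigma$-invariant pendant set $W$ whose rooted symmetry is carried into $\Pi$ by the increasing bijection $W\to[h]$. Its root and anchor are fixed by $\sigma$. Let $Y$ count the occurrences.

The next lemma adapts the pendant appearances argument of [MSW].

**Lemma 7.** Let $0<\alpha\le1$ and $\zeta=\alpha\omega\rho^h/10$. Then $\mathbb P(f\ge\alpha n,\ Y\le\zeta n)\le e^{-\Omega(n)}$.

*Proof.* Suppose there are $n!x$ such symmetries, and let $j=\lceil\zeta n\rceil$. Choose one of them and $j$ of its fixed points. Attach an element of $\Pi$ by a bridge at each chosen point. Distribute the labels $[n+jh]$ among the old graph and the new pieces, preserving the order within each. There are at least $(n+jh)!\,x(\alpha\omega n/j)^j$ constructions.

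By (P), each result has at most $2j$ occurrences. The result and the set of new occurrences determine the construction. Thus $x(\alpha\omega n/j)^j\le4^j\gamma^{n+jh}$, which gives $x\le\gamma^n2^{-j}$ for large $n$. ∎

**Proposition 8.**

(i) For every rooted $H\in\mathcal A$, the graph $C_n$ has $\Omega(n)$ pendant copies of $H$ w.v.h.p.

(ii) If $\mathcal A$ is bridge-deletable, every pattern has $\Omega(n)$ occurrences in a uniform symmetry w.v.h.p.

*Proof.* (i) Let $h=|H|$, and let $\Pi$ consist of all rooted symmetries whose rooted graph is isomorphic to $H$. Put $\zeta=\alpha_0\omega\rho^h/10$. By (5) and Lemma 7, the probability of having at most $\zeta n$ copies is at most
$$e^{-\Omega(n)}+\alpha_0^{-1}\,\mathbb P(f\ge\alpha_0n,\ Y\le\zeta n)\le e^{-\Omega(n)}.$$
Note that $\omega=1$ in the unlabelled model.

(ii) By Lemma 7, it suffices to show that $f=\Omega(n)$ w.v.h.p. Only the unlabelled model needs proof. Choose $H$ so large that $z=\rho^h\le\alpha_0/160$. Let $Z$ count the pendant copies of $H$ that are not $\sigma$-invariant.

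Consider the symmetries that permute these copies in $j_\ell$ cycles of length $\ell$, for each $\ell\ge2$. Put $m=n-h\sum_\ell\ell j_\ell$. We claim that their number is at most
$$n!\,c_m\prod_{\ell\ge2}\frac{(n/\ell)^{j_\ell}}{j_\ell!}.\tag{6}$$
Order the cycles of each length, and in each cycle mark an isomorphism $\psi$ from $H$ onto one copy. There are $\prod_\ell j_\ell!(\ell|\mathrm{Aut}\,H|)^{j_\ell}$ markings, where automorphisms of $H$ fix its root. A marked symmetry is determined by:

- the maps $\sigma^i\psi$, $0\le i<\ell$, for all cycles, with at most $n!/m!$ choices in total;
- the symmetry on the remaining vertices, with at most $m!c_m$ choices by bridge-deletability;
- for each cycle, the automorphism $\psi^{-1}\sigma^\ell\psi$ and the anchor of the marked copy, with at most $n|\mathrm{Aut}\,H|$ choices.

This proves (6). Summing, and using $c_m\le\gamma^m$, gives
$$c_n\,\mathbb E\,2^Z\le\gamma^n\exp\Big(n\sum_{\ell\ge2}\frac{(2z)^\ell}{\ell}\Big)\le\gamma^ne^{4z^2n}.$$
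Since $8\log2>4$, Markov's inequality gives $Z\le8z^2n\le\alpha_0zn/20$ w.v.h.p. The proof of (i) gives at least $\alpha_0zn/10$ copies in all, w.v.h.p. So at least $\alpha_0zn/20$ copies are invariant, and their roots are fixed. ∎

## 6. Fragments and smoothness

Put $u_n=c_n\rho^n$ and $b_n=a_n\rho^n$. Then $u_n=e^{o(n)}$ and $\sum u_n\le1$.

### 6.1. Proof of Theorem 1(b)

Joining the roots of two rooted symmetries gives a symmetry with a marked directed bridge. Hence $\sum_ir_ir_{n-i}\le2nc_n$. By (5),
$$\sum_{i=1}^{n-1}i(n-i)u_iu_{n-i}=O(nu_n).\tag{7}$$

Decomposition into components gives $\sum b_nx^n=\exp\sum v_nx^n$. Here $v_n=u_n$ in the labelled model, while in the unlabelled model
$$v_n=\sum_{d\mid n}c_{n/d}\,\rho^n/d=u_n+O(n\rho^{n/2}).$$
In both models $v_n/u_n\to1$ exponentially fast. For $n\ge1$, addability shows that $u_n=0$ implies $b_n=v_n=0$. So $v_n=O(u_n)$ uniformly in $n\ge1$.

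Differentiation gives
$$b_n=\sum_{i=0}^{n-1}\frac{n-i}n\,v_{n-i}b_i.\tag{8}$$
By (7), there is a constant $D$ such that, for every $J\ge1$,
$$\sum_{J\le i<n}\frac{n-i}n\,v_{n-i}u_i\le \frac{Du_n}J.\tag{9}$$

Fix an integer $J\ge2D$, and a constant $B$ with $b_i\le Bu_i$ for $1\le i<J$. If $b_i\le B'u_i$ for $1\le i<n$, then (8) and (9) give
$$b_n\le v_n+BDu_n+B'u_n/2.$$
For a sufficiently large constant $B'$, induction therefore proves $b_n\le B'u_n$ for all $n\ge1$. This bounds the probability of connectivity from below. It also gives $a_n^{1/n}\to\gamma$ and $A(\rho)<\infty$.

For $F\in\mathcal A$ of order $i<n/2$,
$$\mathbb P(\mathrm{Frag}(G_n)\cong F)=\frac{w(F)c_{n-i}}{a_n},\qquad
\mathbb P(|\mathrm{Frag}(G_n)|=i)=\frac{b_iu_{n-i}}{b_n}.\tag{10}$$
Conditional on the fragment being $F$, the largest component is distributed as $C_{n-i}$.

By (9), the terms with $i\ge n/2$ contribute $O(b_n/n)$ to (8). Comparing the other terms with (10) shows that $|\mathrm{Frag}(G_n)|<n/2$ with probability $1-O(1/n)$. Finally, (7) gives $\sum_{i<n/2}ib_iu_{n-i}/b_n=O(1)$. Thus $\mathbb E|\mathrm{Frag}(G_n)|=O(1)$. ∎

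### 6.2. Smoothness implies the fragment law

Suppose $\mathcal A$ is smooth, so that $b_{n-1}/b_n\to1$. Put $x_n=u_n/b_n\in[0,1]$, with $x_n=0$ if $b_n=0$. By (10), tightness of the fragment size, and $\sum b_i<\infty$,
$$\sum_{i\le n}b_ix_{n-i}\to1.$$
The reciprocal of $\sum b_it^i$ is $\exp(-\sum v_it^i)$. Its coefficients are absolutely summable, with sum $1/A(\rho)$. Convolving with them gives $x_n\to1/A(\rho)$.

Now (10) gives $\mathbb P(\mathrm{Frag}(G_n)\cong F)\to\nu(F)$. Since $\nu$ is a probability distribution, the convergence holds in total variation.

### 6.3. FO convergence implies smoothness

Fix a connected $H\in\mathcal A$ of order $h$, and let $X_n$ count the components of $G_n$ isomorphic to $H$. Each event $X_n=j$ is FO-definable.

In the unlabelled model, $\mathbb P(X_n\ge1)=a_{n-h}/a_n$. In the labelled model,
$$\mathbb EX_n=w(H)\frac{a_{n-h}}{a_n},\qquad \mathbb E[X_n(X_n-1)]=w(H)^2\frac{a_{n-2h}}{a_n}=O(1),$$
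by (7) and $b_n=\Theta(u_n)$. So convergence in distribution implies convergence of the means.

In either model $a_{n-h}/a_n$ converges. The limit is $\rho^h$, because $a_n^{1/n}\to\gamma$. Using two consecutive values of $h$ proves smoothness.

### 6.4. Bridge-deletability implies smoothness

We apply Kesten's ratio method [K] to symmetries. Fix a pattern of order $h$.

By bridge-deletability, a symmetry of order $n+h$ with a marked occurrence corresponds bijectively to a symmetry of order $n$, a fixed point of it, an element of the pattern, and a choice of $h$ labels. Attachment does not decrease $f$. By (P), it changes $Y$ to a positive number in $\{Y,Y+1\}$. Writing $\mathbb P_n,\mathbb E_n$ for uniform symmetries of order $n$, double counting gives
$$c_{n+h}\,\mathbb P_{n+h}(Y\ge1)\le\omega c_n\,\mathbb E_n\frac f{\max(Y,1)},$$
$$c_{n+2h}\ge\omega c_{n+h}\,\mathbb E_{n+h}\frac f{Y+1}\ge\omega^2c_n\,\mathbb E_n\frac{f^2}{(Y+2)^2}.$$

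We have $Y\le f\le n$, and $Y=\Omega(n)$ w.v.h.p. by Proposition 8(ii). The first inequality therefore gives
$$c_{n+h}\le(1+O(1/n))\,\omega c_n\,\mathbb E_n\frac f{Y+2}.$$
By Cauchy–Schwarz, $c_{n+h}^2\le(1+O(1/n))c_nc_{n+2h}$.

Thus $d_n=\log(u_{n+h}/u_n)$ satisfies $d_{n+h}\ge d_n-D/n$ for some constant $D$ and all large $n$. For $0<\varepsilon<1/(2h)$ and $t=\lfloor\varepsilon n\rfloor$, summation gives
$$\log\frac{u_{n+th}}{u_n}\ge t(d_n-D\varepsilon),\qquad
\log\frac{u_n}{u_{n-th}}\le t(d_n+2D\varepsilon).$$
Both left sides are $o(n)$ and $\varepsilon$ is arbitrary, so $d_n\to0$. Using two consecutive values of $h$ gives $u_{n+1}/u_n\to1$.

For fixed $J$, (10) now yields
$$\mathbb P(|\mathrm{Frag}(G_n)|\le J)=\frac{u_n}{b_n}\Big(\sum_{i\le J}b_i+o(1)\Big).$$
Tightness gives $u_n/b_n\to1/A(\rho)$. Hence $\mathcal A$ is smooth.

## 7. The logical laws

For rooted graphs, let $G+H$ be obtained by joining their roots by an edge and keeping the root of $G$. A *bundle* $B$ is a finite multiset of rooted members of $\mathcal A$, and $|B|$ is their total order. Let $G+B$ be the result of attaching all members of $B$ to the root of $G$. Bundles form a commutative monoid under multiset union, also written $+$.

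Fix a sentence $\varphi$. For rooted graphs, and likewise for unrooted graphs, write $G\equiv G'$ if they satisfy the same CMSO₂ sentences that have at most the quantifier rank of $\varphi$ and use only its moduli. If $\varphi$ is in MSO₂, no moduli are allowed. We use three standard facts [Com, Cou, Mak].

- **(L1)** The relation $\equiv$ has finitely many classes.
- **(L2)** It is respected by disjoint union, by $+$, and by forgetting the root.
- **(L3)** Without moduli, there is $s$ such that $G+sH\equiv G+(s+1)H$ for all rooted $G,H$. Here $sH$ means $s$ separately attached copies.

The statements about $+$ follow from those about disjoint unions of incidence structures. Give each attached graph a marked dangling edge, take the disjoint union, and redefine incidence without quantifiers.

Fix a rooted $R\in\mathcal A$. Identify bundles $B,B'$ when $R+B\equiv R+B'$. By (L1) and (L2), the quotient is a finite commutative monoid. Its minimal ideal is therefore a finite abelian group $\mathbb K$. Let $B_*$ represent the identity of $\mathbb K$, and put
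$$U=R+B_*,\qquad \pi(B)=[B_*+B]\in\mathbb K.$$
Then $\pi$ is a homomorphism, and
$$U+B\equiv U+B'\iff\pi(B)=\pi(B').\tag{11}$$
These objects do not depend on the random model. Let $\mathcal P$ be any union of $\equiv$-classes of unrooted graphs.

### 7.1. Connected graphs without counting

Here $U$ plays the role of the universal graph of [McC, HMNT, DK]. By (L3), $s\pi(H)=(s+1)\pi(H)$, so $\pi(H)=0$. Thus $U+H\equiv U$ for every rooted $H\in\mathcal A$.

Suppose a connected $G\in\mathcal A$ has a pendant copy of $U$. Root $G$ at the root of this copy, so that $G=U+F$ for some rooted $F$, not necessarily in $\mathcal A$. Then
$$G=U+F\equiv(U+U)+F=G+U.$$
As an unrooted graph, $G+U$ equals $U+G$, and $U+G\equiv U$. Hence $G\in\mathcal P$ if and only if $U\in\mathcal P$. Proposition 8(i) now proves Theorem 1(a), for every such property $\mathcal P$.

### 7.2. Connected graphs with counting

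Assume that $\mathcal A$ is bridge-deletable. Let $\Lambda\le\mathbb Z\times\mathbb K$ be the group of differences of pairs $(|B|,\pi(B))$, and put $\mathbb K_0=\{g:(0,g)\in\Lambda\}$. Since all large orders occur, $(1,y)\in\Lambda$ for some $y$. Therefore
$$\pi(B)\in|B|y+\mathbb K_0\quad\text{for every bundle }B.\tag{12}$$

For each $g\in\mathbb K_0$, choose bundles $B_g^+,B_g^-$ of equal order with $\pi(B_g^+)-\pi(B_g^-)=g$. Define
$$B_g=B_g^++\sum_{g'\ne g}B_{g'}^-.$$
These bundles all have the same order, and $\pi(B_g)-g$ is independent of $g$. By (11), the rooted graphs $U+B_g$ are pairwise nonisomorphic. Label each of them and equip it with the identity automorphism. They form a pattern $\Pi$ with $|\mathbb K_0|$ elements.

By Proposition 8(ii), a uniform symmetry contains an occurrence of $\Pi$ w.v.h.p. Select the occurrence with the smallest minimum label. Replacing its contents by any other element of $\Pi$ gives another symmetry, and by (P) the vertex sets of the occurrences are unchanged. These replacements therefore partition the symmetries containing $\Pi$ into sets of size $|\mathbb K_0|$.

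The graphs in one such set are $U+B_g+F$ for $g\in\mathbb K_0$. Here $F$ is a fixed rooted graph, which lies in $\mathcal A$ by bridge-deletability. By (12), the values $\pi(B_g+F)$ run exactly once through the coset $(n-|U|)y+\mathbb K_0$.

By (11), there is a set $\mathbb K_{\mathcal P}\subseteq\mathbb K$ such that $U+B\in\mathcal P$ exactly when $\pi(B)\in\mathbb K_{\mathcal P}$. Consequently, up to an exponentially small error, $\mathbb P(C_n\in\mathcal P)$ equals
$$p_{\mathcal P}(n)=\frac{\big|\mathbb K_{\mathcal P}\cap\big((n-|U|)y+\mathbb K_0\big)\big|}{|\mathbb K_0|}.$$
This sequence is rational, is periodic with period $q=|\mathbb K|$, and is independent of the model.

### 7.3. Arbitrary graphs

Suppose either that $\varphi$ is in MSO₂ and $\mathcal A$ is smooth, or that $\mathcal A$ is bridge-deletable. By Sections 6.2 and 6.4, the fragment converges to $\nu$.

For fixed $F$, the property $\mathcal P_F=\{G:F\sqcup G\models\varphi\}$ is a union of $\equiv$-classes. Conditioning on the fragment gives
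$$\mathbb P(G_n\models\varphi)=\sum_F\nu(F)\,p_{\mathcal P_F}(n-|F|)+o(1).$$
For MSO₂, each $p_{\mathcal P_F}$ is the constant $0$ or $1$ from Section 7.1. For CMSO₂, all these sequences have the common period $q$. Together with Section 6, this proves (c) and (d), and completes the proof of Theorem 1. ∎

## 8. The hypotheses cannot be omitted

Periodicity in (d) is unavoidable, since CMSO₂ can say that $n$ is even.

**Without bridge-deletability, FO convergence can fail in both models.** Let $\mathcal A_i$ be the smallest addable class containing $K_1$ and all connected planar graphs of orders $n_1<\dots<n_i$. Its cycles have bounded length. Apply Proposition 8(i) to the class of planar graphs, with $H$ a longer cycle. This shows that $\mathcal A_i$ has a strictly smaller growth constant than the planar graphs.

The union of the $\mathcal A_i$ is addable, small and separable, and agrees with $\mathcal A_i$ below order $n_{i+1}$. Choosing $n_{i+1}$ large makes $a_n/a_{n-1}>i$ at $n=n_{i+1}$. The union is then not smooth, so FO convergence fails by Theorem 1(c).

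**In the unlabelled model, an exponential growth bound cannot replace separability.** For large $t$, put $n=10t^2$. Take a connected graph on $10t$ vertices with distinct neighbourhoods, and replace each vertex by an independent set of $t$ twins. This gives $32^{(1+o(1))n}$ nonisomorphic connected bridgeless graphs. Let $\mathcal B_t$ consist of $\lfloor16^ne^{-n^{2/3}}\rfloor$ of them.

Let $\mathcal A_i$ be the addable class generated by $K_1,\mathcal B_{t_1},\dots,\mathcal B_{t_i}$, where $t_1<t_2<\cdots$. Their union $\mathcal A$ is addable and bridge-deletable.

A rooted member consists of a generator containing the root, with a bundle at each vertex. Suppose a family of rooted graphs has ordinary generating function at most $1$ at some $x\le1/2$. Then its bundles have generating function at most $e^2<8$, and multisets of nonempty bundles have generating function at most $e^{14}$. Twins are interchangeable, so induction on the order gives $\sum r_nx^n\le1$ for $\mathcal A_i$ whenever
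$$8x+\sum_{l\le i}80\,t_l\,e^{140t_l}\,|\mathcal B_{t_l}|\,x^{10t_l^2}\le1.$$
If $t_1$ is large, this inequality is strict at $x=1/16$ for every $i$. Thus $\mathcal A$ has $c_n\le16^n$, while each $\mathcal A_i$ has growth constant strictly below $16$.

Choose $t_{i+1}$ sufficiently large and put $n=10t_{i+1}^2$. At least 90% of the connected members of $\mathcal A$ of order $n$ then lie in $\mathcal B_{t_{i+1}}$, and have no leaf. At order $n-1$, the class agrees with $\mathcal A_i$, which has bounded treewidth and so is separable. By Proposition 8(i), at least 90% of these connected members have a leaf. So even the FO convergence law fails for $C_n$.
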